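\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}[equation]{Assumption}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Extremal Disk Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
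\maketitle

\begin{abstract}
  Let a cover of smooth projective curves over a non-archimedean field vary in
  a quasi-compact analytic family, and let $D$ be an open disk in the base
  curve. For towers of Galois covers in mixed characteristic, Obus and Wewers
  gave a criterion for the inverse image of $D$ to be an open disk in some
  member of the family. We give a short proof of their theorem that uses no
  ramification theory. It applies to all finite covers, over any complete
  non-archimedean field.
\end{abstract}

\section{Introduction}\label{Sintro}

Suppose that, in a quasi-compact family of covers of non-archimedean curves,
the inverse image of a disk comes arbitrarily close to being a disk. Must it be
one for some member of the family?

Let $\mc{F}\colon \mc{Y}\to\mc{X}$ be a family of covers of smooth proper
curves over a quasi-compact, quasi-separated rigid-analytic space $\mc{A}$, and
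let $D$ be an open unit disk in the fibers of $\mc{X}$. Write $D[r]$ and $D(r)$
for the sets of points of $D$ of valuation $\geq r$ and $>r$. Assume that
$\mc{F}_a^{-1}(D(r))$ is connected for all $a\in\mc{A}$ and all small $r>0$,
and that there are $r_i\to 0$ and $a_i\in\mc{A}$ for which
$\mc{F}_{a_i}^{-1}(D[r_i])$ is a closed disk. The main theorem of Obus and
Wewers (\cite[Theorem 5.2]{OW:wr}) concludes that $\mc{F}_a^{-1}(D)$ is an open
disk for all $a$ in a nonempty quasi-compact subdomain of $\mc{A}$. They prove
it over a discretely valued field of mixed characteristic, for towers of Galois
covers whose branch points do not collide. Our main result (Theorem
\ref{Tmain}) is the same statement without these restrictions. It also says
that the set of \emph{all} such $a$ is a quasi-compact admissible open.

The theorem comes from the local lifting problem. It grew out of a minimization
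argument in \cite{OW:ce}, which together with \cite{Po:oc} proved the Oort
conjecture. It is applied to metacyclic groups in \cite{Ob:go} and to dihedral
groups in \cite{KR:ll}. The proof in \cite{OW:wr} recognizes disks by the
slopes of Kato's Swan conductor and of the different of \cite{CTT:mb}, using
the vanishing cycles formula of \cite{Ka:vc}. For a $\mathbb{Z}/p$-cover, the
radius at which the slope changes is computed from a Kummer equation and then
minimized by the maximum principle. The general case is reduced to covers of
prime degree by a solvability lemma and an induction, which relies on the
reduced fiber theorem.

Our approach is to look for a parameter on $\mc{F}_a^{-1}(D)$ as the solution
of an extremal problem. We fix a divisor $P$ of large degree away from
$\mc{F}^{-1}(D)$ and consider pairs $(a,z)$, where $z$ is a function on
$\mc{Y}_a$ with poles bounded by $P$ and with $|z|\leq 1$ above $D$. These
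pairs form an affinoid. Among those for which the norm of $z$ is small at the
origin of $D$, we maximize the absolute value of the derivative of the norm at
the origin. The closed disks in the hypothesis show that the maximum is $1$,
and a function attaining it maps $\mc{F}_a^{-1}(D)$ isomorphically onto the
unit disk. All covers are treated at once, whatever their degree and
ramification.

The use of the maximum principle on a parameter space is due to Obus and Wewers
(\cite[Lemma 6.16]{OW:ce}, \cite[Lemma 4.19]{OW:wr}), though we apply it to a
different function on a different space. Maximizing a derivative over a compact
family of bounded functions is the idea of the Fej\'er--Riesz proof of the
Riemann mapping theorem (see \cite{Ra:fs}). Proposition \ref{Palgebraic} below
is a metric version of the classical fact that a divisor of degree $>2g$
separates tangent vectors, and its proof compares the zeros of a differential
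on a disk with $2g-2$, as one does in the Chabauty--Coleman method.

In \S\ref{Sindividual}, we work with a single cover. We show that a closed disk
in a curve has an approximate parameter with prescribed poles, and that a
parameter on an open disk can be recognized from its characteristic polynomial.
In \S\ref{Sfamilies}, we construct the affinoid of pairs $(a,z)$. The main
result is deduced in \S\ref{Smain}. No result of \cite{OW:wr} is used.

\subsection{Notation/Conventions.}\label{Snotation}

We let $K$ be a field, of any characteristic, that is complete for a nontrivial
non-archimedean absolute value, and we let $R$ be its valuation ring. Fix
$\pi\in K$ with $0<|\pi|<1$ and normalize the valuation $v$ by $v(\pi)=1$. In
the setting of \cite{OW:wr}, one takes $\pi=p$. The letters $r$ and $s$ denote
elements of $v(\bar K^\times)$. We write $D$ for the open unit disk with
parameter $T$, and $D[r]$ and $D(r)$ for its subsets $v(T)\geq r$ and $v(T)>r$.
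We write qcqs for ``quasi-compact and quasi-separated.''

As in \cite{OW:wr}, finite extensions of the ground field are made freely. Thus
``connected'' means geometrically connected, and a space \emph{is a disk} if it
becomes a unit disk over a finite extension. Points have coordinates in
$\bar K$, and zeros are counted with multiplicity. We identify a projective
curve $Y$ with its analytification, and write $L(P)=H^0(Y,\OO(P))$ for a
divisor $P$ on $Y$.

If $f\colon E\to D$ is finite and flat of degree $n$ and $z\in\OO(E)$, then
multiplication by $z$ on $f_*\OO_E$ has a characteristic polynomial, which we
always write as
\begin{equation}\label{Echar}
  \chi(T,Z)=Z^n+\sigma_1(T)Z^{n-1}+\cdots+\sigma_n(T),
  \qquad \sigma_k(T)=\sum_{j\geq 0}c_{k,j}T^j .
\end{equation}
We have $\chi(T,z)=0$, and for $x\in D$ the roots of $\chi(x,Z)$ are the values
of $z$ on the fiber of $x$, with multiplicities. Up to sign, $\sigma_n$ is the
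norm of $z$, so its divisor is the push-forward of the divisor of $z$.

\subsection{Standard facts.}\label{Sfacts}

Besides Serre duality for curves, we use the following general results.

\begin{itemize}
\item[(W)] \emph{Weierstrass preparation} (\cite[\S5.1, \S5.2]{BGR:na}). If
  $\phi=\sum c_jT^j\neq 0$ converges on $|T|\leq\rho$, with
  $\rho\in|\bar K^\times|$, then the supremum of $|\phi|$ there is
  $\max_j|c_j|\rho^j$, and the number of zeros of $\phi$ there is the largest
  $j$ attaining this maximum. In particular, a function without zeros on a
  closed or open disk has constant absolute value.
\item[(M)] \emph{The maximum principle} (\cite[\S6.2.1]{BGR:na}). The absolute
  value of an analytic function on a nonempty affinoid attains its maximum.
\item[(B)] \emph{Cohomology and base change.} If $\mc{Y}\to\Sp A$ is proper and
  flat, and $\mc{L}$ is a line bundle on $\mc{Y}$ with no higher cohomology on
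  any fiber, then $H^0(\mc{Y},\mc{L})$ is a finite projective $A$-module whose
  fiber at each point $a$ is $H^0(\mc{Y}_a,\mc{L}_a)$. (The \v{C}ech complex of
  a finite affinoid covering is $A$-flat and has finitely generated cohomology
  by \cite{Ki:es}, so the lemmas of \cite[\S5]{Mu:av} apply to it.)
\item[(F)] \emph{Flat images} (\cite[Corollary 5.11]{BL:fr2}). The image of a
  flat morphism of qcqs rigid-analytic spaces is a finite union of affinoid
  open subdomains.
\end{itemize}

\begin{rem}
In \cite[Remark 1.1]{OW:wr}, it is suggested that the theorem should remain
true in equal characteristic and over fields that are not discretely valued.
Theorem \ref{Tmain} covers both cases.
\end{rem}

\section{Individual covers}\label{Sindividual}

\subsection{Parameters with prescribed poles.}\label{Spoles}

The following result lets us search for parameters in a finite-dimensional
space. It is essential that the bound on $\deg P$ does not depend on the disk.

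\begin{prop}\label{Palgebraic}
Let $Y$ be a smooth, projective, connected curve of genus $g$, and let
$E\subset Y$ be an affinoid subdomain that is a closed unit disk with parameter
$t$. Let $P$ be an effective divisor of degree $>2g$ whose support does not
meet $E$. Then there exists $z\in L(P)$ whose restriction to $E$ lies in
$t+t^2R[[t]]$.
\end{prop}

\begin{proof}
For $z\in L(P)$, write $z|_E=\sum_{i\geq 0}\ell_i(z)t^i$. The linear forms
$\ell_i$ span the finite-dimensional space $L(P)^*$ and tend to $0$ in it. So
among the bases of $L(P)^*$ of the form $(\ell_j)_{j\in J}$, there is one whose
determinant, relative to some fixed basis, has maximal absolute value. By
Cramer's rule,
\[
   \ell_i=\sum_{j\in J}b_{ij}\ell_j \quad\text{with } |b_{ij}|\leq 1
   \quad\text{for all } i\geq 0 .
\]
The dual basis of $L(P)$ consists of the functions $z_j=\sum_i b_{ij}t^i$. If
$|b_{1j}|=1$ for some $j\in J$, then $z=(z_j-b_{0j})/b_{1j}$ is as required.

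Suppose instead that $|b_{1j}|<1$ for all $j\in J$, so that in particular
$1\notin J$. Let $y_0\in E$ be the point $t=0$, and put
\[
   \eta=\Bigl(t^{-2}-\sum_{j\in J}b_{1j}t^{-j-1}\Bigr)\,dt .
\]
For every $z\in L(P)$ we have
$\Res_{y_0}(z\eta)=\ell_1(z)-\sum_{j\in J}b_{1j}\ell_j(z)=0$. By Serre duality
(\cite[Chapter II]{Se:ag}), this says that the principal part $\eta$ has class
zero in $H^1(Y,\Omega^1(-P))=L(P)^*$. Hence there is a rational differential
$\omega$ on $Y$ that has principal part $\eta$ at $y_0$ and divisor $\geq P$
away from $y_0$.

On $E$, write $\omega=\phi(t)\,dt$. The Laurent series $\phi$ has finitely many
negative terms. Its coefficient of $t^{-2}$ is $1$, and all coefficients of
lower index have absolute value $<1$. Applying (W) to $t^N\phi$ for large $N$,
we see that the part of the divisor of $\omega$ lying in $E$ has degree at
least $-2$. The remaining part has degree at least $\deg P$. Thus
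$2g-2\geq\deg P-2$, a contradiction.
\end{proof}

\subsection{Characteristic polynomials of parameters.}\label{Scharpoly}

We next translate the property of being a disk into inequalities for the
coefficients in \eqref{Echar}. The first proposition treats closed disks, and
the second is a converse for open disks.

\begin{prop}\label{Pclosed}
Let $f\colon Y\to X$ be a finite morphism of degree $n$ of smooth, projective,
connected curves, with $Y$ of genus $g$, and let $D\subset X$ be an open disk.
Let $P$ be an effective divisor on $Y$ of degree $>2g$ whose support does not
meet $f^{-1}(D)$. Let $r>0$ and $\rho=|\pi|^r$. Suppose that $f^{-1}(D[r])$ is
a closed disk and that $f^{-1}(D(r))$ is connected. Then, after a finite
extension of $K$, there exists $z\in L(P)$ with
\[
   |c_{k,j}|\leq\rho^{-j}\ \text{ for all } k,j, \qquad
   c_{n,0}=0, \qquad |c_{n,1}|=\rho^{-1}.
\]
\end{prop}

\begin{proof}
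Choose a parameter $t$ on $f^{-1}(D[r])$ that vanishes at a point above $T=0$,
and let $z$ be as in Proposition \ref{Palgebraic}. Since $|z|\leq 1$ above
$D[r]$, we have $|\sigma_k|\leq 1$ on $D[r]$. By (W), this gives
$|c_{k,j}|\leq\rho^{-j}$.

Choose $\lambda$ with $|\lambda|=\rho$. On $f^{-1}(D[r])$ we have
$T=\lambda u(t)$, where $u\in tR[[t]]$ has supremum norm $1$. In particular,
$|T|\leq\rho|t|$. The set $f^{-1}(D(r))=\{|u|<1\}$ is the disjoint union of the
residue disks at the finitely many zeros of the reduction of $u$. Being
connected, it equals $\{|t|<1\}$. On this set $|z|=|t|$, and $z$ has a single
zero. So $\sigma_n$ has a single zero in $D(r)$, namely $T=0$. Hence
$c_{n,0}=0$, and $\sigma_n/T$ has constant absolute value on $D(r)$. For
$x\in D(r)$ we obtain
\[
   |c_{n,1}|\,|T(x)|=|\sigma_n(x)|=\prod_{f(y)=x}|t(y)|
   \geq\bigl(|T(x)|/\rho\bigr)^n ,
\]
where the product is taken with multiplicities. Letting $|T(x)|$ tend to $\rho$
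gives $|c_{n,1}|\geq\rho^{-1}$.
\end{proof}

\begin{prop}\label{Popen}
Let $E$ be a smooth, connected rigid-analytic curve, let $f\colon E\to D$ be
finite and flat of degree $n$, and let $z\in\OO(E)$. Suppose that
\[
   |c_{k,j}|\leq 1\ \text{ for all } k,j, \qquad
   |c_{n,0}|<1, \qquad |c_{n,1}|=1 .
\]
Then $z$ is an isomorphism from $E$ to the open unit disk.
\end{prop}

\begin{proof}
We first show that $|z|<1$ on $E$. Since $\chi(T,z)=0$, we have $|z|\leq 1$.
Modulo the maximal ideal of $R$, write $\chi(0,Z)\equiv Z^eQ(Z)$ with
$Q\in R[Z]$ and $|Q(0)|=1$. Here $e\geq 1$ because $|c_{n,0}|<1$. As $|T|<1$,
the equation $\chi(T,z)=0$ gives $|z^eQ(z)|<1$ on $E$. So $E$ is the disjoint
union of the sets $\{|z|=1\}$ and $\{|Q(z)|=1\}$, and $|z|<1$ on the second
one. These sets meet each affinoid in Laurent domains, so they form an
admissible covering. The second contains a point above $T=0$, because
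$|\sigma_n(0)|<1$. By connectedness, it is all of $E$.

We next show that $z\colon E\to D$ is finite. The ring $R[[Z]]$ is complete for
the ideal $I=(c_{n,0},Z)$. Viewed as a power series in $T$ over this ring,
$\chi$ has constant term in $I$, and its linear coefficient is a unit. By
Hensel's lemma, $\chi$ is the product of $T-\psi(Z)$ and a unit of $R[[T,Z]]$,
for some $\psi\in I$. The closed subspace $\chi=0$ of $D\times D$ is therefore
the graph $T=\psi(Z)$, which the projection to $Z$ maps isomorphically onto
$D$. The morphism $(f,z)\colon E\to D\times D$ is finite because $f$ is, and it
factors through this graph. So $z$ is finite.

A finite morphism of smooth curves is flat. The degree of $z$ is thus its
number of zeros, which is the number of zeros of $\sigma_n$ in $D$. By (W),
this number is $1$.
\end{proof}

\section{Relative covers}\label{Sfamilies}

\subsection{Assumptions on relative covers.}\label{Sassumptions}

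Let $\mc{A}$ be a qcqs rigid-analytic space over $K$. A subscript $a$ denotes
the fiber at a point $a$.

\begin{defn}\label{Dcover}
A \emph{relative curve} over $\mc{A}$ is a smooth, proper morphism to $\mc{A}$
whose fibers are connected curves. A \emph{relative cover} is a finite, flat,
surjective $\mc{A}$-morphism $\mc{F}\colon\mc{Y}\to\mc{X}$ of relative curves.
\end{defn}

We fix a relative cover $\mc{F}$ and an admissible open $\mc{D}\subset\mc{X}$
satisfying the following.

\begin{ass}\label{Amain}
There are finitely many flat morphisms $\mc{A}'\to\mc{A}$, called
\emph{charts}, with affinoid sources and with images covering $\mc{A}$, such
that the following holds after pullback to each chart.
\begin{enumerate}
\item There are an affinoid open $\mc{U}\subset\mc{X}$ and $T\in\OO(\mc{U})$
  such that $\mc{D}=\{|T|<1\}$ and $T$ identifies $\mc{D}$ with
  $\mc{A}'\times D$.
\item There exists $s>0$ such that $\mc{F}_a^{-1}(D(r))$ is connected for all
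  $a\in\mc{A}'$ and $0<r<s$.
\end{enumerate}
\end{ass}

The charts and their parameters $T$ are fixed, and statements about $D[r]$ and
$D(r)$ are read in a chart. Note that $\mc{F}_a^{-1}(D)$ is connected, being
the increasing union of the $\mc{F}_a^{-1}(D(r))$. We may refine a chart by
replacing it with finitely many affinoids that are flat over it and whose
images cover it, pulling back $T$.

\begin{lem}\label{Lcharts}
After refining the charts, the following holds on each of them. The degree $n$
of $\mc{F}$ and the genus $g$ of the fibers of $\mc{Y}$ are constant. There is
a section $\xi$ of $\mc{X}$ disjoint from $\mc{D}$. For the divisor
$P=(2g+1)\mc{F}^*\xi$, there are $e_1,\ldots,e_m\in H^0(\mc{Y},\OO(P))$ that
restrict to a basis of $L(P_a)$ for every $a$.
\end{lem}

\begin{proof}
The affinoid $\{|T|\geq 1\}\subset\mc{U}$ is flat over $\mc{A}'$. It surjects
onto $\mc{A}'$, because $|T|$ has a maximum on each $\mc{U}_a$ by (M) and has
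none on $\mc{D}_a$. Taking it as a new chart, we obtain $\xi$ as the
tautological section. On each connected component of the chart, $n$ and $g$ are
constant. Since $\deg P_a=n(2g+1)>2g-2$, we have
$H^1(\mc{Y}_a,\OO(P_a))=0$ for all $a$. By (B), the $e_i$ exist after passing
to a finite affinoid covering.
\end{proof}

\subsection{The affinoid of bounded functions.}\label{Saffinoid}

For the rest of \S\ref{Sfamilies}, we work on one chart as in Lemma
\ref{Lcharts}, and denote it by $\mc{A}=\Sp A$. Put $d=n(2g+1)$. We identify a
point $(a,x_1,\ldots,x_m)$ of $\mc{A}\times\mathbb{A}^m$ with the pair $(a,z)$,
where $z=\sum x_ie_i\in L(P_a)$.

The $e_i$ are analytic functions on $\mc{F}^{-1}(\mc{D})$, which is finite and
flat over $\mc{A}\times D$. Forming the characteristic polynomial \eqref{Echar}
of $\sum x_ie_i$, we obtain coefficients
\[
   c_{k,j}\in A[x_1,\ldots,x_m], \qquad 1\leq k\leq n,\quad j\geq 0,
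\]
with $c_{k,j}$ homogeneous of degree $k$. Their values at $(a,z)$ are the
coefficients attached to the function $z$ on $\mc{F}_a^{-1}(D)$. Let
$\mc{W}\subset\mc{A}\times\mathbb{A}^m$ be defined by the finitely many
inequalities
\begin{equation}\label{EW}
   |c_{k,j}|\leq 1 \quad (1\leq k\leq n,\ 0\leq j\leq d), \qquad
   |c_{n,0}|\leq|\pi| .
\end{equation}

\begin{lem}\label{LW}
The set $\mc{W}$ is an affinoid open of $\mc{A}\times\mathbb{A}^m$, and on it
$|c_{k,j}|\leq 1$ for all $k$ and $j$.
\end{lem}

\begin{proof}
Fix a pair $(a,z)$. Then $\sigma_k$ is a rational function on $\mc{X}_a$ whose
only possible pole is $\xi(a)$, of order at most $k(2g+1)\leq d$. So
$\sigma_k$ is either zero or has at most $d$ zeros in $D$. By (W), for each
$\rho<1$ in $|\bar K^\times|$, the maximum of $|c_{k,j}|\rho^j$ over all $j$ is
attained at some $j\leq d$. Letting $\rho$ tend to $1$, we get
\begin{equation}\label{Etrunc}
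   \sup_{j\geq 0}|c_{k,j}(a,z)|=\max_{0\leq j\leq d}|c_{k,j}(a,z)| .
\end{equation}
This proves the second assertion.

If $z\neq 0$, then its norm is nonzero, since $\mc{Y}_a$ is integral. By
\eqref{Etrunc}, the functions $c_{n,0},\ldots,c_{n,d}$ thus have no common zero
with $x\neq 0$. Hence they generate the unit ideal on each of the $m$ affinoids
$\{x_i=1,\ \max_l|x_l|\leq 1\}$, and the maximum of their absolute values is
bounded below there by some $\epsilon>0$. By homogeneity,
\[
   \max_{0\leq j\leq d}|c_{n,j}|\geq\epsilon\max_i|x_i|^n
   \quad\text{on } \mc{A}\times\mathbb{A}^m .
\]
So the $x_i$ are bounded on $\mc{W}$, and \eqref{EW} defines a Weierstrass
domain in the product of $\mc{A}$ with a large closed polydisk.
\end{proof}

The function we maximize on $\mc{W}$ is $|c_{n,1}|=|\sigma_n'(0)|$, which is at
most $1$.

\begin{prop}\label{Pextremal}
Let $a\in\mc{A}$.
\begin{enumerate}
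\item If $|c_{n,1}|=1$ at some point of $\mc{W}_a$, then $\mc{F}_a^{-1}(D)$ is
  an open disk.
\item If $0<r<s$ and $\mc{F}_a^{-1}(D[r])$ is a closed disk, then
  $|c_{n,1}|=|\pi|^{(nd-1)r}$ at some point of $\mc{W}_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Lemma \ref{LW} and Proposition \ref{Popen}. For (ii), let
$z\in L(P_a)$ be given by Proposition \ref{Pclosed}, and choose $\lambda$ with
$|\lambda|=\rho=|\pi|^r$. Replacing $z$ with $\lambda^dz$ multiplies $c_{k,j}$
by $\lambda^{kd}$. At $(a,\lambda^dz)$ we therefore have
$|c_{k,j}|\leq\rho^{kd-j}\leq 1$ for $j\leq d$, as well as $c_{n,0}=0$ and
$|c_{n,1}|=\rho^{nd-1}$.
\end{proof}

\section{The main result}\label{Smain}

\begin{thm}\label{Tmain}
Let $\mc{F}\colon\mc{Y}\to\mc{X}$ be a relative cover over a qcqs
rigid-analytic space $\mc{A}$, and let $\mc{D}\subset\mc{X}$ satisfy Assumption
\ref{Amain}. Let $\mc{B}$ be the set of all $a\in\mc{A}$ for which
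$\mc{F}_a^{-1}(D)$ is an open disk.
\begin{enumerate}
\item If there are positive $r_i$ tending to $0$ and points $a_i$ such that
  each $\mc{F}_{a_i}^{-1}(D[r_i])$ is a closed disk, then $\mc{B}$ is nonempty.
\item The set $\mc{B}$ is a qcqs admissible open of $\mc{A}$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose charts as in Lemma \ref{Lcharts}. For (i), some chart contains
infinitely many of the $a_i$. On the affinoid $\mc{W}$ of this chart, the
supremum of $|c_{n,1}|$ is $1$, by Proposition \ref{Pextremal}(ii). By (M), it
is attained at a point $(a,z)$. By Proposition \ref{Pextremal}(i), the image of
$a$ in $\mc{A}$ lies in $\mc{B}$.

For (ii), consider on each chart the affinoid subdomain
$\mc{W}^*=\{|c_{n,1}|=1\}$ of $\mc{W}$. It is flat over $\mc{A}$. By (F), it
suffices to show that $\mc{B}$ is the union of the images of these finitely
many affinoids. The images lie in $\mc{B}$ by Proposition \ref{Pextremal}(i).
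Conversely, let $a$ be a point of a chart such that $\mc{F}_a^{-1}(D)$ is an
open unit disk, with parameter $t$. On this disk $T$ has $n$ zeros
$t_1,\ldots,t_n$ and supremum $1$, so $|T|=\prod_l|t-t_l|$ by (W). For all
small $r>0$, it follows that $\mc{F}_a^{-1}(D[r])$ is the closed disk
$v(t)\geq r/n$. Proposition \ref{Pextremal}(ii) and (M), applied to the
affinoid $\mc{W}_a$, now give a point of $\mc{W}^*$ above $a$.
\end{proof}

\begin{cor}[{\cite[Theorem 5.2]{OW:wr}}]\label{COW}
Let $\mc{F}$ be a good tower of relative Galois covers over a qcqs space
$\mc{A}$, in the sense of \cite[\S5]{OW:wr}. If $r_i$ decreases to $0$ and each
$D[r_i]$ has a closed disk as its inverse image in some fiber, then
$\mc{F}_a^{-1}(D)$ is an open disk for all $a$ in a nonempty qcqs subdomain of
$\mc{A}$.
\end{cor}

\begin{proof}
Such a tower is a finite, flat family of covers of smooth, proper, connected
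curves, so it is a relative cover. Being good includes Assumptions 4.10 and
4.12(i) of \cite{OW:wr}. The first provides charts as in Assumption
\ref{Amain}(i), finitely many of which suffice since $\mc{A}$ is quasi-compact.
The second is Assumption \ref{Amain}(ii). So Theorem \ref{Tmain} applies.
\end{proof}

For lifting problems, one also wants to know that there is a largest disk whose
inverse image is a disk in some fiber. This is the geometric statement behind
\cite[Corollary 5.3]{OW:wr}, and we obtain it by treating the radius as one
more parameter.

\begin{cor}\label{Cradius}
Suppose that Assumption \ref{Amain} holds with $\mc{A}$ itself as the only
chart, and let $0<s'<s$. The set of $r\in[0,s']$ such that
$\mc{F}_a^{-1}(D(r))$ is an open disk for some $a\in\mc{A}$ is either empty or
has a least element.
\end{cor}

\begin{proof}
Pull $\mc{F}$ back to the product of $\mc{A}$ with the closed annulus
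$0\leq v(\lambda)\leq s'$, and replace $T$ with $T/\lambda$. Assumption
\ref{Amain} then holds for the disks $|T|<|\lambda|$, with $s-s'$ in place of
$s$. By Theorem \ref{Tmain}(ii), the pairs $(a,\lambda)$ for which
$\mc{F}_a^{-1}(D(v(\lambda)))$ is an open disk form a finite union of
affinoids. If this union is nonempty, then $|\lambda|$ attains a maximum on it
by (M).
\end{proof}

\begin{rem}
Theorem \ref{Tmain}(ii) fails without Assumption \ref{Amain}(ii). In residue
characteristic different from $2$, consider the covers $y^2=T-a$ of the
projective line, for $|a|\leq 1$. The inverse image of $D$ is a disk exactly
when $|a|<1$, and this locus is not quasi-compact.
\end{rem}

\begin{thebibliography}{OW16}

\bibitem[BGR84]{BGR:na}
S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis},
Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BL93]{BL:fr2}
S.~Bosch and W.~L\"utkebohmert, Formal and rigid geometry II. Flattening
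techniques, \emph{Math. Ann.} 296 (1993), 403--429.

\bibitem[CTT16]{CTT:mb}
A.~Cohen, M.~Temkin, and D.~Trushin, Morphisms of Berkovich curves and the
different function, \emph{Adv. Math.} 303 (2016), 800--858.

\bibitem[KR26]{KR:ll}
J.~Kalita and A.~Ray, The local lifting conjecture for dihedral groups of order
$2p^n$, preprint (2026), arXiv:2611.29297.

\bibitem[Ka87]{Ka:vc}
K.~Kato, Vanishing cycles, ramification of valuations, and class field theory,
\emph{Duke Math. J.} 55 (1987), 629--659.

\bibitem[Ki67]{Ki:es}
R.~Kiehl, Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der
nichtarchimedischen Funktionentheorie, \emph{Invent. Math.} 2 (1967), 191--214.

\bibitem[Mu70]{Mu:av}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ob17]{Ob:go}
A.~Obus, A generalization of the Oort conjecture, \emph{Comment. Math. Helv.}
92 (2017), 551--620.

\bibitem[OW14]{OW:ce}
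A.~Obus and S.~Wewers, Cyclic extensions and the local lifting problem,
\emph{Ann. of Math.} 180 (2014), 233--284.

\bibitem[OW16]{OW:wr}
A.~Obus and S.~Wewers, Wild ramification kinks, \emph{Res. Math. Sci.} 3
(2016). Numbering refers to the preprint arXiv:1509.04248.

\bibitem[Po14]{Po:oc}
F.~Pop, The Oort conjecture on lifting covers of curves, \emph{Ann. of Math.}
180 (2014), 285--322.

\bibitem[Ra23]{Ra:fs}
T.~Rad\'o, \"Uber die Fundamentalabbildungen schlichter Gebiete, \emph{Acta
Sci. Math. (Szeged)} 1 (1922/23), 240--251.

\bibitem[Se88]{Se:ag}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math.
117, Springer, 1988.

\end{thebibliography}

\end{document}
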